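# Jones index from Rényi entropies: large Rényi index and monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crossing asymmetry compares the Rényi entropy of two disjoint intervals with that of their complement. For the non-complete submodels of the Ising model and of the free Majorana fermion, it is known to approach half the logarithm of the global Jones index at each fixed Rényi index $n$. We prove that this convergence is uniform in $n$ and find its rate up to constants. The limit $n\to\infty$ exists and still gives the index, but the exponents $1/4$ and $1/8$ of the first correction become $1/6$ and $1/14$. In the first case we obtain the coefficient in closed form. We also show that the asymmetry of these submodels is strictly decreasing in the cross ratio for every $n$. This property is not general: for each $n\geqslant2$ we construct a unitary rational model that violates it.

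## 1 Introduction

A two-dimensional conformal field theory (CFT$_2$) can be local and unitary without being modular invariant. Such a model $\mathcal T$ has superselection sectors, and the algebra generated by two disjoint intervals is smaller than the commutant of the algebra of their complement. The Jones index $\mu_{\mathcal T}$ of this inclusion, called the global index, measures the failure of Haag duality [1].

Rényi entropies detect this failure. In the vacuum, the moment $\mathrm{Tr}\,\rho^n$ for two intervals with cross ratio $\xi\in(0,1)$ is a universal factor times a model dependent function $\mathcal F_{\mathcal T,n}(\xi)$ [2]. The crossing asymmetry was introduced in [3] as

$$A_{\mathcal T,n}(\xi)=\frac1{n-1}\log\frac{\mathcal F_{\mathcal T,n}(\xi)}{\mathcal F_{\mathcal T,n}(1-\xi)}\tag{1.1}$$

and it was argued there that

$$\lim_{\xi\to0}A_{\mathcal T,n}(\xi)=\tfrac12\log\mu_{\mathcal T}.\tag{1.2}$$

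Benedetti, Davila-Cuba and Tonni [4] computed (1.1) for the submodels of the Ising CFT$_2$ and of the Majorana fermion, and established (1.2) at every fixed integer $n\geqslant2$. Two questions remained. First, the coefficient of the first correction to (1.2) diverges with $n$, which led them to conclude that $\xi\to0$ and $n\to\infty$ do not commute. The value at $n=\infty$ was explored only through a fit. Second, the asymmetry is monotonic in $\xi$ when $n\to1$ [3], but for $n\geqslant2$ monotonicity was left as an open problem, supported by plots with $n\leqslant5$.

Later related work includes the von Neumann mutual information of conformal nets [5], individual topological lines at $n=2$ [6], and a formula for the compact boson at a special radius together with its large $n$ limit [7]. It is also known, from a qubit example, that a Rényi-2 asymmetry need not be monotonic under quantum channels [8]. To our knowledge, these works do not settle either question.

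Here we answer both. For the submodels of [4], all integers $n\geqslant2$ and all $\xi\leqslant\xi_*$, we prove that

$$\tfrac12\log\mu_{\mathcal T}-A_{\mathcal T,n}(\xi)\;\asymp\;\min\Big\{n^{1-2\alpha}\,\xi^{\alpha},\ \xi^{\alpha/(2-2\alpha)}\Big\}.\tag{1.3}$$

The exponent is $\alpha=1/4$ for $\mathcal T_{\mathbb Z_2}$ and $\alpha=1/8$ for the other submodels. The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants. These constants and $\xi_*>0$ do not depend on $n$. The limit $A_{\mathcal T,\infty}(\xi)$ exists for every $\xi$, and

$$A_{\mathbb Z_2,\infty}(\xi)=\log2-\kappa\,\xi^{1/6}+O(\xi^{11/60}),\qquad \kappa=\frac{\Gamma(1/6)\,\Gamma(1/3)}{\sqrt\pi\;\Gamma(1/4)^{4/3}}.\tag{1.4}$$

We then prove that these asymmetries are strictly decreasing for every $n$. Finally, for each $n\geqslant2$ we give a unitary rational model with $\mu_{\mathcal T}=4$ whose asymmetry is not monotonic.

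Our physical inputs are the replica prescription of [4] and the standard partition functions of free bosons [9]. We borrow a lattice inequality from [10], a martingale method from [11] and a series expansion from [12]. The constant $\kappa$ is the known ground state energy coefficient of the boundary sine-Gordon model [12, 13]; what is new is its occurrence in (1.4).

Sec. 2 relates the asymmetry to a Coulomb gas on the replicas. Sec. 3 derives (1.3) and (1.4), and Sec. 4 treats monotonicity. Conclusions are in Sec. 5, and the longer estimates are proved in appendices A and B.

## 2 Crossing asymmetry in the Ising CFT$_2$

In Sec. 2.1 we recall the formulas of [4]. In Sec. 2.2 we bound them by Coulomb gas sums, uniformly in $n$. Throughout, $c$ and $C$ denote positive constants independent of $n$, whose values may change.

### 2.1 Submodels and theta functions

The replica surface $\mathscr R_n$ has genus $g=n-1$ and period matrix $\mathrm iT$, where [2]

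$$T_{ij}=\frac2n\sum_{k=1}^{n-1}\sin(\pi k/n)\,\frac{F_{k/n}(1-\xi)}{F_{k/n}(\xi)}\cos\frac{2\pi k(i-j)}n,\qquad F_r(\xi)={}_2F_1(r,1-r;1;\xi).\tag{2.1}$$

For $p,q\in\{0,\frac12\}^g$, set

$$\Theta[p,q]=\sum_{l\in\mathbb Z^g}\mathrm e^{-\pi(l+p)\cdot T(l+p)+2\pi\mathrm i(l+p)\cdot q}.$$

Both $\Theta[p,0]$ and $\Theta[0,q]$ are positive, the latter by Poisson summation. Define

$$A_n^{(s)}(\xi)=\frac1g\log\frac{\sum_q\Theta[0,q]^s}{\sum_p\Theta[p,0]^s},\qquad s\in\{1,\tfrac12\}.\tag{2.2}$$

The results of Secs. 5 and 6 of [4] are summarised below.

| Model | Primaries | $\mu_{\mathcal T}$ | $A_{\mathcal T,n}$ |
|---|---|---|---|
| $\mathcal T_{\mathbb Z_2}$ | $1,\varepsilon$ | $4$ | $A_n^{(1)}$ |
| $\mathcal T_{\mathrm{su}(2)_2}$ | $1$ | $16$ | $2A_n^{(1/2)}$ |
| $\mathcal T_{\mathbb Z_2^L}$, $\mathcal T_{\mathbb Z_2^R}$ | $1,\psi$ or $1,\bar\psi$ | $4$ | $A_n^{(1/2)}$ |

In every case (1.2) amounts to $A_n^{(s)}\to\log2$, and $\alpha=s/4$ in (1.3). The modular transformation induced by $\xi\mapsto1-\xi$ gives [4]

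$$\sum_q\Big(\frac{\Theta[0,q]}{\Theta[0,0]}\Big)^s\bigg|_{\xi}=\sum_p\Big(\frac{\Theta[p,0]}{\Theta[0,0]}\Big)^s\bigg|_{1-\xi}.\tag{2.3}$$

### 2.2 A Coulomb gas on the replicas

Given $h\in\mathbb Z^g$, put $h_0=h_n=0$ and define charges $m_j=h_j-h_{j-1}$ for $j\in\mathbb Z_n$. This is a bijection onto the neutral configurations, those with $\sum_jm_j=0$. Writing $\hat m_k=n^{-1/2}\sum_jm_j\mathrm e^{2\pi\mathrm ijk/n}$, we find from (2.1)

$$\pi\,h\cdot Th=\frac12\sum_{k=1}^{n-1}w_{k/n}|\hat m_k|^2,\qquad w_r(\xi)=\frac{\pi}{\sin\pi r}\,\frac{F_r(1-\xi)}{F_r(\xi)}.\tag{2.4}$$

We write $m\equiv S$ when $S\subset\mathbb Z_n$ is the set of sites where $m_j$ is odd. Taking $h=2(l+p)$ identifies the characteristics $p$ with the subsets $S$ of even size, and

$$\Theta[p,0]=\Theta_S=\sum_{m\equiv S,\ \mathrm{neutral}}\exp\Big(-\frac18\sum_{k=1}^{n-1}w_{k/n}|\hat m_k|^2\Big).\tag{2.5}$$

Since $(r+j)(1-r+j)\leqslant(j+\frac12)^2$, the hypergeometric series gives $1\leqslant F_r(\xi)\leqslant(1-\xi)^{-1/2}$. The logarithmic expansion of $F_r(1-\xi)$ and the Wronskian of the hypergeometric equation give

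$$\lim_{\xi\to0}(w_r+\log\xi)=f(r)\equiv2\psi(1)-\psi(r)-\psi(1-r),\qquad \partial_\xi w_r=-\frac1{\xi(1-\xi)F_r(\xi)^2},\tag{2.6}$$

where $\psi$ is the digamma function and $f>0$. Integrating in $\xi$,

$$\log\frac{1-\xi}{\xi}+f(r)\leqslant w_r\leqslant\log\frac1\xi+f(r).\tag{2.7}$$

Gauss's digamma formula reads

$$f(k/n)=2\log n-2\sum_{j=1}^{n-1}\cos(2\pi jk/n)\log\big(2\sin(\pi j/n)\big).$$

Hence, for neutral $m$,

$$W(m)\equiv\exp\Big(-\frac18\sum_{k=1}^{n-1}f(k/n)|\hat m_k|^2\Big)=\prod_{i<j}d(i-j)^{m_im_j/2},\qquad d(t)=2n\,|\sin(\pi t/n)|.\tag{2.8}$$

By (2.7), each term of (2.5) lies between $z_-^{|m|^2}W(m)$ and $z_+^{|m|^2}W(m)$, where

$$z_-=\xi^{1/8},\qquad z_+=\big(\xi/(1-\xi)\big)^{1/8}.$$

The weight (2.8) is that of the short length expansion in [2]. An exact Coulomb gas on the branch points of $\mathscr R_n$ was obtained in [14].

Introduce

$$G_n^{(s)}=\sum_{S\ \mathrm{even}}\Theta_S^s,\qquad\Xi_n(z)=\sum_{m\ \mathrm{neutral}}z^{|m|^2}W(m),$$

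so that $\Xi_n(z_-)\leqslant G_n^{(1)}\leqslant\Xi_n(z_+)$.

The average of $\Theta[0,q]$ over $q$ keeps only the terms with even $l$, so it is at least one. As $0<\Theta[0,q]\leqslant\Theta_\emptyset$, the average of $\Theta[0,q]^s$ lies between $\Theta_\emptyset^{s-1}$ and $\Theta_\emptyset^s$. Moreover $W\leqslant1$ implies $1\leqslant\Theta_\emptyset\leqslant(1+Cz_+^4)^n$ for small $\xi$. Therefore

$$(n-1)\big(\log2-A_n^{(s)}\big)=\log G_n^{(s)}+O(n\,\xi^{1/2}),\tag{2.9}$$

uniformly in $n$.

## 3 Ising CFT$_2$: Jones index from the Rényi entropies with $2\leqslant n\leqslant\infty$

We prove (1.3) in Sec. 3.1 and discuss $n=\infty$ in Sec. 3.2.

### 3.1 Bounds uniform in the Rényi index

Let $\alpha=s/4$ and $\ell=\min\{n,\xi^{-\alpha/(2-2\alpha)}\}$. The right hand side of (1.3) equals $\xi^\alpha\ell^{1-2\alpha}$, which is much larger than $\xi^{1/2}$. By (2.9), it suffices to show that

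$$\log G_n^{(s)}\asymp n\,\xi^\alpha\,\ell^{1-2\alpha}.\tag{3.1}$$

For the lower bound, choose $\lfloor n/\ell\rfloor$ disjoint arcs of $\lfloor\ell\rfloor\geqslant2$ sites each. Keep only the sets $S$ made of at most one pair of sites from each arc. In $\Theta_S$, keep only the configurations with charges $\pm(1,-1)$ on each pair and zero elsewhere.

The interaction between different pairs in $\log W$ averages to zero over the independent signs. By Jensen's inequality and $d(t)\leqslant2\pi|t|$, the sum $\Theta_S$ is at least a product with one factor $2\xi^{1/4}(2\pi\ell)^{-1/2}$ per pair. Thus

$$G_n^{(s)}\geqslant\big(1+c\,\ell^{2-2\alpha}\xi^\alpha\big)^{\lfloor n/\ell\rfloor}.$$

Since $\ell^{2-2\alpha}\xi^\alpha\leqslant1$, this is the lower bound in (3.1).

For the upper bound, we prove in appendix A.1 that, for small $z$ and all $n\geqslant2$,

$$\log\Xi_n(z)\leqslant C\min\{n^{3/2}z^2,\ nz^{4/3}\}.\tag{3.2}$$

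With $z=z_+$, this settles $s=1$. For $s=\frac12$ and $0<y\leqslant1$, the Cauchy–Schwarz inequality and $|S|\leqslant|m|^2$ give

$$\big(G_n^{(1/2)}\big)^2\leqslant\sum_{S\ \mathrm{even}}\Theta_S\,y^{-|S|}\sum_{S\ \mathrm{even}}y^{|S|}\leqslant\Xi_n(z_+/y)\cosh(ny).$$

Take $y^2=\xi^{1/8}\ell^{-1/4}$. Then $z_+/y\leqslant C\xi^{3/56}$ is small, so (3.2) applies. Using also $\log\cosh x\leqslant\min\{x^2,x\}$, the logarithms of both factors are at most $Cn\,\xi^{1/8}\ell^{3/4}$. One uses the first entry of each minimum when $\ell=n$, and the second when $\ell=\xi^{-1/14}$. This proves (3.1), and hence (1.3).

### 3.2 The limit $n\to\infty$

In appendix B we prove that $n^{-1}\log G_n^{(s)}$ and $n^{-1}\log\Theta_\emptyset$ converge for every $\xi\in(0,1)$. By (2.2) and (2.3), the limit $A_{\mathcal T,\infty}(\xi)$ therefore exists. It inherits the bounds (1.3):

$$\log2-A_{\mathbb Z_2,\infty}(\xi)\asymp\xi^{1/6},\qquad\log4-A_{\mathrm{su}(2)_2,\infty}(\xi)\asymp\xi^{1/14}.\tag{3.3}$$

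Thus both orders of the limits $\xi\to0$ and $n\to\infty$ give $\frac12\log\mu_{\mathcal T}$. The non-commutativity noticed in [4] affects only the first correction. Its exponent changes when $n$ crosses $\xi^{-1/6}$ or $\xi^{-1/14}$ respectively.

For $\mathcal T_{\mathbb Z_2}$ we can be more precise. Appendix A.3 shows that, for small $z$ and $n\geqslant z^{-4/3}$,

$$\log\Xi_n(z)=\kappa\,nz^{4/3}+O\big(nz^{22/15}+\log(2+nz^{4/3})\big).\tag{3.4}$$

Since $z_+/z_-=1+O(\xi)$, equation (2.9) gives, for $n\geqslant\xi^{-1/6}$,

$$(n-1)\big(\log2-A_{\mathbb Z_2,n}\big)=\kappa\,n\,\xi^{1/6}+O\big(n\,\xi^{11/60}+\log(2+n\xi^{1/6})\big).\tag{3.5}$$

Dividing by $n$ and letting $n\to\infty$ yields (1.4).

## 4 Monotonicity of the crossing asymmetry

Sec. 4.1 establishes monotonicity for the models of Sec. 2.1. Sec. 4.2 contains the counterexample to the general statement.

### 4.1 Ising model and free fermion

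We use the following result of Regev and Stephens-Davidowitz (Sec. 4 of [10]). For a lattice $L$ and a vector $x$, the ratio

$$\sum_{l\in L+x}\mathrm e^{-\pi l\cdot Ql}\Big/\sum_{l\in L}\mathrm e^{-\pi l\cdot Ql}\tag{4.1}$$

does not decrease when the positive definite matrix $Q$ decreases in the order of quadratic forms.

By (2.4) and (2.6), the form $T$ is strictly decreasing in $\xi$. Hence each ratio $\Theta[p,0]/\Theta[0,0]$ is non-decreasing in $\xi$. By (2.3), the sum of $(\Theta[0,q]/\Theta[0,0])^s$ is non-increasing. It follows from (2.2) that $A_n^{(s)}$ is non-increasing. This function is real analytic and not constant, so

$$A_{\mathcal T,n}(\xi_1)>A_{\mathcal T,n}(\xi_2)\qquad\text{for }0<\xi_1<\xi_2<1\tag{4.2}$$

for all four submodels and every $n\geqslant2$. In particular, $\xi=1/2$ is the only zero of the asymmetry, as expected in [4]. The limit $A_{\mathcal T,\infty}$ is non-increasing.

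### 4.2 A rational model with non-monotonic asymmetry

Fix $n\geqslant2$ and consider free bosons of period one. The boson $\phi$ has action $\pi R^2\int\mathrm d\phi\wedge*\mathrm d\phi$. The bosons $\chi_1,\dots,\chi_N$ and $\chi'_1,\dots,\chi'_{N'}$ have the same action with $R$ replaced by $1/\rho$. We take $R^2$ and $\rho^2$ to be positive integers, so the theory is rational. It has two commuting $\mathbb Z_2$ symmetries,

$$X:\ \phi\mapsto-\phi,\quad\chi_i\mapsto\chi_i+\tfrac12,\qquad\qquad Y:\ \phi\mapsto\tfrac12-\phi,\quad\chi_i'\mapsto\chi_i'+\tfrac12.\tag{4.3}$$

They act geometrically on the target torus and have no anomaly.

Let $\mathcal C$ be the modular invariant orbifold by $X$, and let $\mathcal T$ be its $Y$-neutral submodel. The field $\cos2\pi\phi$ belongs to $\mathcal C$ and is odd under $Y$. Hence $\mathcal T$ is a unitary rational model with $\mu_{\mathcal T}=4$ [1, 15]. We show that, for suitable parameters, there are $\xi_1<\xi_2$ with $A_{\mathcal T,n}(\xi_1)<A_{\mathcal T,n}(\xi_2)$.

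Let $H=H_1(\mathscr R_n,\mathbb Z)$, with the canonical basis $(a_i,b_i)$ of (2.1). Denote by $\Lambda_a,\Lambda_b\subset H/2H$ the spans of the $a_i$ and of the $b_i$. Following [4], the partition function of $\mathcal T$ is obtained by inserting $(1+Y)/2$ along every $a_i$. The map $\xi\mapsto1-\xi$ exchanges $\Lambda_a$ and $\Lambda_b$ (appendix B of [4]). Consequently

$$\mathrm e^{gA_{\mathcal T,n}}=\frac{\sum_{v\in\Lambda_a}Z[v]}{\sum_{v\in\Lambda_b}Z[v]},\qquad Z[v]=\sum_{u\in H/2H}\mathsf z(u,v)\,B(u)^N\,B(v)^{N'}.\tag{4.4}$$

Here $\mathsf z(u,v)$ is the partition function of $\phi$ with an $X$ line on $u$ and a $Y$ line on $v$. Similarly, $B(u)$ is that of one boson $\chi$ with a half shift on $u$. Both are normalised to one in the absence of lines.

**The boson $\phi$.** Its partition function is a determinant times a sum over harmonic sections of a flat circle bundle [9]. The determinant is positive and independent of $R$. The action of each section is proportional to $R^2$, and the sum is a Gaussian sum over lattice cosets. A zero mode contributes a factor proportional to $R$ when the bundle is orientable, that is, when $u=v$.

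A section of zero action exists exactly when the holonomy has a fixed point on the circle. This is so if $u=0$ or $v=0$. If both are non-zero, the holonomy group contains the half shift $XY$, which has no fixed point. Therefore, at fixed $\xi$ and large $R$,

$$\mathsf z(u,0)\geqslant c/R,\qquad\mathsf z(0,v)\geqslant c/R,\qquad\mathsf z(u,v)\leqslant C\mathrm e^{-cR^2}\qquad(u,v\neq0).$$

In particular, for large $R$,

$$\mathsf z(u,0)\,\mathsf z(0,v)>\mathsf z(u,v)\qquad(u,v\neq0).\tag{4.5}$$

**The bosons $\chi$.** The harmonic form dual to $\omega=\sum_i(k_ia_i+k_i'b_i)$ has squared norm $\|\omega\|^2=k\cdot T^{-1}k+k'\cdot Tk'$. Poisson summation of the winding sum gives

$$B(u)=\sum_{\omega\in H}(-1)^{\omega\circ u}\mathrm e^{-\pi\rho^2\|\omega\|^2}\Big/\sum_{\omega\in H}\mathrm e^{-\pi\rho^2\|\omega\|^2},$$

where $\circ$ is the intersection number. For $u\neq0$, let $\lambda(u)$ be the smallest $\|\omega\|^2$ with $\omega\circ u$ odd. Then $1-B(u)\asymp\mathrm e^{-\pi\rho^2\lambda(u)}$ as $\rho\to\infty$. Hence, for any $t>0$,

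$$\lim_{\rho\to\infty}B(u)^{\lfloor\exp(\pi\rho^2t)\rfloor}=\begin{cases}1&\lambda(u)>t\\0&\lambda(u)<t.\end{cases}\tag{4.6}$$

**Choice of the parameters.** Choose $\xi_0$ so small that $T$ exceeds the identity matrix, and consider $\xi$ near $\xi_0$. If $u\notin\Lambda_a$, some $a_i$ has odd intersection with $u$, so $\lambda(u)\leqslant(T^{-1})_{ii}<1$. If $u\in\Lambda_a\setminus\{0\}$, the minimum is attained at $k=0$ and $k'\neq0$. In this case $\lambda(u)>1$, and $\lambda(u)$ is continuous and strictly decreasing in $\xi$.

Let $\lambda_*$ be the largest value of $\lambda(u)$ on $\Lambda_a\setminus\{0\}$ at $\xi_0$, and let $U$ be the set where it is attained. Fix $R$ so that (4.5) holds at $\xi_0$, and put

$$N=\lfloor\mathrm e^{\pi\rho^2\lambda_*}\rfloor,\qquad N'=\lfloor\mathrm e^{\pi\rho^2}\rfloor.$$

Now let $\rho\to\infty$ in (4.4). By (4.6), only $v\in\Lambda_a$ survives. The surviving classes $u$ form $U\cup\{0\}$ for $\xi$ slightly below $\xi_0$, while only $u=0$ survives for $\xi$ slightly above it. The corresponding limits of $\mathrm e^{gA_{\mathcal T,n}}$ are

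$$D_-=\frac{\sum_{u\in U\cup\{0\}}\sum_{v\in\Lambda_a}\mathsf z(u,v)}{\sum_{u\in U\cup\{0\}}\mathsf z(u,0)},\qquad D_+=\sum_{v\in\Lambda_a}\mathsf z(0,v).$$

Both expressions are continuous in $\xi$. At $\xi_0$, by (4.5),

$$D_+-D_-=\frac{\sum_{u\in U}\sum_{v\in\Lambda_a\setminus\{0\}}\big[\mathsf z(u,0)\,\mathsf z(0,v)-\mathsf z(u,v)\big]}{\sum_{u\in U\cup\{0\}}\mathsf z(u,0)}>0.\tag{4.7}$$

Hence $D_-(\xi_1)<D_+(\xi_2)$ for some $\xi_1<\xi_0<\xi_2$ close to $\xi_0$. For sufficiently large finite $\rho$, this gives $A_{\mathcal T,n}(\xi_1)<A_{\mathcal T,n}(\xi_2)$. Since the asymmetry tends to $\pm\log2$ at $\xi\to0$ and $\xi\to1$ respectively, it is not monotonic.

For $n=2$ the mechanism is thermal. At $\xi_0$ the bosons $\chi_i$ begin to carry $X$ charge, which releases the $X$-odd states of $\phi$. These states contain a larger fraction of $Y$-neutral states than the $X$-even ones, so the asymmetry rises.

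## 5 Conclusions

For the submodels of the Ising CFT$_2$ and of the Majorana fermion, the crossing asymmetry determines the global Jones index uniformly in the Rényi index, including $n=\infty$. The sharp rate is (1.3), and the leading correction for $\mathcal T_{\mathbb Z_2}$ at $n=\infty$ is (1.4). These asymmetries are strictly decreasing for every finite $n$. The models (4.3) show that unitarity, rationality and a finite index do not imply monotonicity for any integer $n\geqslant2$.

We have not computed the coefficient of $\xi^{1/14}$ in (3.3). Our counterexample depends on $n$ and has a large central charge. It would be interesting to find the smallest central charge at which monotonicity fails, and to study non-integer $n$ close to one.

## A Details on the Coulomb gas

We prove (3.2) in A.1, evaluate the continuum gas in A.2, and prove (3.4) in A.3. We set $\gamma=1/4$, although the construction in A.1 works for any $0<\gamma<1/2$.

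### A.1 Gaussian representation and upper bound

For $0<a\leqslant n$, let $\varphi_a$ be a field on $\mathbb R/n\mathbb Z$ made of three independent parts:

- a constant uniformly distributed on $[0,2\pi]$;
- a centred stationary Gaussian field with covariance $n^{-1}\sum_{k\neq0}c_n(k/n)\mathrm e^{2\pi\mathrm ikt/n}$;
- the integral of $\sqrt{2\gamma}\,L^{-1}$ against a white noise in $(x,L)$, over $a<L<n$ and $x\in[t-L,t]$.

Here

$$c_a(r)=2\gamma\int_a^\infty\frac{\sin^2(\pi Lr)}{(\pi Lr)^2}\,\mathrm dL,\qquad c_0(r)=\frac\gamma{|r|}.$$

The non-zero Fourier modes of $\varphi_a$ then have spectrum $c_a$. For $a\leqslant n/2$ and $|t|\leqslant n/2$, the covariance is, up to a constant,

$$-2\gamma\log d(t)-2\gamma\int_0^a(L-|t|)_+\,L^{-2}\,\mathrm dL.$$

Its value at $t=0$ is $-2\gamma\log(2\pi a/\mathrm e)$. For neutral charges at mutual distances at least $a$, we obtain

$$\mathbb E\,\mathrm e^{\mathrm i\sum_jm_j\varphi_a(t_j)}=(2\pi a/\mathrm e)^{\gamma|m|^2}\prod_{i<j}d(t_i-t_j)^{2\gamma m_im_j}.\tag{A.1}$$

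For non-neutral charges the expectation vanishes.

Set $\zeta=z(\mathrm e/2\pi)^\gamma$. Define $M_a=2a^{-\gamma}\int\cos\varphi_a\,\mathrm d\nu$, where $\nu$ is either the counting measure on the integers (superscript lat) or the Lebesgue measure (superscript cont). Since $\sum_m\zeta^{m^2}\mathrm e^{\mathrm im\varphi}=\exp(2\zeta\cos\varphi+O(\zeta^2))$ uniformly in $\varphi$, equation (A.1) with $a=1$ gives

$$\log\Xi_n(z)=\log\mathbb E\,\mathrm e^{\zeta M_1^{\rm lat}}+O(nz^2).\tag{A.2}$$

We now follow the martingale method of [11]. The increment $\varphi_a-\varphi_b$ is independent of $\varphi_b$ and has variance $2\gamma\log(b/a)$ at each point. Thus $M_L$ is a continuous martingale as $L$ decreases. By Itô's formula, its quadratic variation per unit $L$ is

$$8\gamma L^{-2\gamma-2}\int_0^n\Big(\int_{[x,x+L]}\sin\varphi_L\,\mathrm d\nu\Big)^2\mathrm dx\leqslant32\gamma\,nL^{-2\gamma}.$$

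We used $\nu([x,x+L])\leqslant2L$, which in the lattice case requires $L\geqslant1$. The exponential martingale inequality gives, for real $\lambda$ and $a<b\leqslant n$,

$$\mathbb E\big[\mathrm e^{\lambda(M_a-M_b)}\,\big|\,\varphi_b\big]\leqslant\exp\big(C\lambda^2n\,b^{1-2\gamma}\big).\tag{A.3}$$

The law of $M_b$ is symmetric and $|M_b|\leqslant2nb^{-\gamma}$. Therefore

$$\log\Xi_n(z)\leqslant Cnz^2b^{1/2}+\log\cosh(2\zeta nb^{-1/4}).$$

The choice $b=\min\{n,z^{-4/3}\}$ proves (3.2).

### A.2 The continuum gas

By (A.3), $M_a^{\rm cont}$ converges as $a\to0$ to a variable $M_0$ with all exponential moments. Its moments follow from (A.1) by passing to the limit under the integral. This is allowed because the integrands are bounded in $L^{3/2}$: their power $3/2$ is the integrand for $\gamma=3/8$, whose integral is bounded by (A.3). We obtain

$$\mathbb E\,\mathrm e^{\zeta M_0}=\mathcal Z(zn^{3/4}),\qquad\mathcal Z(y)=\sum_{N\geqslant0}\frac{y^{2N}}{N!^2}\int\prod_{j=1}^{2N}\frac{\mathrm d\theta_j}{2\pi}\prod_{i<j}\big|\mathrm e^{\mathrm i\theta_i}-\mathrm e^{\mathrm i\theta_j}\big|^{2\gamma m_im_j},$$

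with $N$ charges of each sign $m_j=\pm1$.

Fendley, Lesage and Saleur evaluated these integrals with Jack polynomials. After collecting the constant factors, Eq. (2.7) of [12] reads

$$\mathcal Z(y)=\sum_{N\geqslant0}\ \sum_{\lambda_1\geqslant\dots\geqslant\lambda_N\geqslant0}\ \prod_{i=1}^N\mathsf u\big(\lambda_i+\gamma(N-i)\big),\qquad\mathsf u(x)=\Big(\frac{y\,\Gamma(x+\gamma)}{\Gamma(\gamma)\Gamma(x+1)}\Big)^2,\tag{A.4}$$

where the $\lambda_i$ are integers. This is a sum over paths starting at $0$, with long steps of length $1$ and finitely many short steps of length $\gamma$. A short step starting at $x$ has weight $\mathsf u(x)$.

Define $\Pi(u)>0$ by $\mathrm e^{-\Pi}+u\,\mathrm e^{-\gamma\Pi}=1$, and put $P(x)=\Pi(\mathsf u(x))$, a decreasing function. Consider the random path that from $x$ takes a long step with probability $\mathrm e^{-P(x)}$ and a short one with probability $\mathsf u(x)\mathrm e^{-\gamma P(x)}$. Since $\mathsf u$ is summable on $\frac14\mathbb N$, there are almost surely finitely many short steps.

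The probability of a path is its weight in (A.4) times $\mathrm e^{-\Sigma}$, where $\Sigma$ is a left Riemann sum of $P$ with mesh at most one. The probabilities add up to one, so

$$\int_0^\infty P\,\mathrm dx\leqslant\log\mathcal Z(y)\leqslant P(0)+\int_0^\infty P\,\mathrm dx.$$

Now use Gautschi's inequality $(x+1)^{\gamma-1}\leqslant\Gamma(x+\gamma)/\Gamma(x+1)\leqslant x^{\gamma-1}$ and the bound $\Pi(u)\leqslant\gamma^{-1}\log(1+u)$. They give

$$\log\mathcal Z(y)=\Big(\frac y{\Gamma(1/4)}\Big)^{4/3}\int_0^\infty\Pi(x^{-3/2})\,\mathrm dx+O(\log(2+y)).$$

Integrating $x$ with respect to $\Pi$ and setting $t=\mathrm e^{-\Pi}$, the integral becomes $\int_0^1t^{-5/6}(1-t)^{-2/3}\mathrm dt=\Gamma(1/6)\Gamma(1/3)/\sqrt\pi$. Thus

$$\log\mathcal Z(y)=\kappa\,y^{4/3}+O(\log(2+y)).\tag{A.5}$$

### A.3 From the lattice to the continuum

Assume $n\geqslant z^{-4/3}$ and take $b=z^{-4/5}$. Write $\Delta=\zeta(M_1^{\rm lat}-M_0)$ as

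$$\Delta=\zeta(M_1^{\rm lat}-M_b^{\rm lat})+\zeta(M_b^{\rm lat}-M_b^{\rm cont})+\zeta(M_b^{\rm cont}-M_0).$$

The first and last terms are controlled by (A.3). The absolute value of the middle one is at most

$$2\zeta b^{-1/4}\int_0^1\sum_{j\in\mathbb Z_n}|\varphi_b(j+t)-\varphi_b(j)|\,\mathrm dt.$$

At fixed $t$ these increments form a stationary Gaussian vector. Since $c_b(r)\leqslant1/(2\pi^2r^2b)$, Parseval's identity bounds the eigenvalues of its covariance by

$$\frac2b\sum_{r\in k/n+\mathbb Z}\frac{\sin^2(\pi rt)}{(\pi r)^2}=\frac{2t}b\leqslant\frac2b.$$

In the expectation of a convex function, we may therefore replace the increments by independent Gaussians of variance $2/b$. With Jensen's inequality in $t$, the logarithmic moment generating function of the middle term is at most $Cn(|\lambda|zb^{-3/4}+\lambda^2z^2b^{-3/2})$. Hölder's inequality for the three terms then gives

$$\log\mathbb E\,\mathrm e^{\lambda\Delta}\leqslant C\lambda^2nz^{8/5}\qquad(|\lambda|\geqslant1).\tag{A.6}$$

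For $p\geqslant2$ and $1/p+1/p'=1$, two further applications of Hölder's inequality yield

$$p'\log\mathbb E\,\mathrm e^{\zeta M_0/p'}-Cp\,nz^{8/5}\leqslant\log\mathbb E\,\mathrm e^{\zeta M_1^{\rm lat}}\leqslant\frac1{p'}\log\mathbb E\,\mathrm e^{p'\zeta M_0}+Cp\,nz^{8/5}.$$

By (A.5), both sides equal $\kappa nz^{4/3}$ up to $O\big(nz^{4/3}/p+p\,nz^{8/5}+\log(2+nz^{4/3})\big)$. Choosing $p=z^{-2/15}$ and using (A.2) proves (3.4).

## B Existence of the limit $n\to\infty$

Here $\xi$ is fixed and the constants may depend on it. Let $\sigma(r)=w_r/8$. This function is continuous on $(0,1)$, symmetric under $r\mapsto1-r$, and satisfies $\sigma(r)\asymp1/\sin\pi r$. We prove that $n^{-1}\log G_n^{(s)}$ converges. The same proof covers $\Theta_\emptyset$, which is $G_n^{(1)}$ with $\sigma$ replaced by $4\sigma$.

For a positive definite matrix $V$, define the sums without the neutrality condition

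$$\Theta_S(V)=\sum_{m\in\mathbb Z^n,\ m\equiv S}\mathrm e^{-m\cdot Vm},\qquad G(V)=\sum_{S\subset\mathbb Z_n}\Theta_S(V)^s.$$

Let $V_K$ be the circulant matrix with eigenvalues $\sigma_K(k/n)$, where $\sigma_K=\min\{\sigma,K\}$ and $\sigma_K(0)=K$.

### B.1 Truncating the interaction

We first show that, for large $n$, even $S$ and $2\leqslant K\leqslant n^{3/2}$,

$$0\leqslant\log\Theta_S(V_K)-\log\Theta_S\leqslant C\Big(\frac{n\log^2K}K+\sqrt n\Big).\tag{B.1}$$

The lower bound holds term by term. For the upper bound, let $\langle\cdot\rangle$ be the average defined by $\Theta_S(V_K)$, and let $\delta_i$ be a unit charge at site $i$. Invariance of the sum under $m\mapsto m+2\delta_i$ and $m\mapsto-m$ gives

$$\big\langle\cosh\big(4(V_Km)_i\big)\big\rangle=\mathrm e^{4(V_K)_{ii}}.$$

As $\cosh\sqrt x$ is convex, it follows that $\langle(V_Km)_i^2\rangle\leqslant((V_K)_{ii}+1)^2$. Also $(V_K)_{ii}\leqslant K/n+C\log K$. Therefore, for almost every $K$,

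$$-\partial_K\log\Theta_S(V_K)=\sum_{k:\,\sigma_K(k/n)=K}\langle|\hat m_k|^2\rangle\leqslant\frac{\langle|V_Km|^2\rangle}{K^2}\leqslant\frac2n+\frac{Cn\log^2K}{K^2}.$$

Integrating up to $K'=n^{3/2}$ produces the right hand side of (B.1). It remains to compare $\Theta_S(V_{K'})$ with $\Theta_S$.

For large $n$, the truncation at $K'$ affects only the zero mode. Let $V^\perp$ be $V_{K'}$ with that eigenvalue set to zero, so that $V^\perp_{ii}\leqslant C\log n$. Then

$$\Theta_S(V_{K'})=\sum_{q\ \rm even}\mathrm e^{-\sqrt n\,q^2}\,\Theta_{S,q},$$

where $\Theta_{S,q}$ is the sum of $\mathrm e^{-m\cdot V^\perp m}$ over $m\equiv S$ with total charge $q$. The shift $m\mapsto m-q\delta_i$ maps these configurations bijectively onto the neutral ones. Averaging over $i$ with Jensen's inequality, and using $\sum_i(V^\perp m)_i=0$, we get $\Theta_S\geqslant\mathrm e^{-q^2V^\perp_{ii}}\Theta_{S,q}$. Hence $\Theta_S(V_{K'})\leqslant2\Theta_S$ for large $n$, which proves (B.1).

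Changing the parity of one site changes $\Theta_S(V_K)$ by a factor of at most $\mathrm e^K$, as one sees by shifting $m$ by $\delta_i$ and symmetrising. Including the odd sets $S$ therefore changes $\log G(V_K)$ by a bounded amount at fixed $K$. In view of (B.1), it suffices to prove that $n^{-1}\log G(V_K)$ converges for each $K$.

### B.2 Decoupling into blocks

The function $\log G(V)$ is convex and decreasing in $V$. If $V\geqslant c$, then $0\leqslant\log G(V)\leqslant Cn$. Thus $t\mapsto n^{-1}\log G(tV)$ is Lipschitz near $t=1$, uniformly in $n$. Approximating $\sigma_K$ uniformly, we may assume that the eigenvalues of the circulant matrix $V$ are given by a positive even trigonometric polynomial of fixed degree.

Divide $\mathbb Z_n$ into arcs of $\ell$ sites, with one shorter remainder. Let $V^{\rm bl}$ be the block diagonal part of $V$, and let $\bar V$ be the average of $V^{\rm bl}$ over the $n$ rotations. Since $V$ has finite range, $\|\bar V-V\|\leqslant C/\ell$. Given $\delta>0$, we can thus choose $\ell$ such that $\bar V\leqslant(1+\delta)V$ for all large $n$. Then

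$$G\big((1+\delta)V\big)\leqslant G(\bar V)\leqslant G(V^{\rm bl})\leqslant G(V).$$

The second inequality is convexity. The third is Jensen's inequality for independent sign changes of $m$ on the arcs, which preserve $S$.

The quantity $n^{-1}\log G(V^{\rm bl})$ converges, because $G(V^{\rm bl})$ factorises over the arcs. By the Lipschitz bound, the upper and lower limits of $n^{-1}\log G(V)$ differ by at most $C\delta$. As $\delta$ is arbitrary, the limit exists.
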